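\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ei}{\mathrm{E}_1}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Z}{\mathsf{Z}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal estimates of quantum covering problems]{Optimal estimates of quantum covering problems\\ via Poisson extremality}
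\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal $f$-divergence bound on the relative entropy error of convex splitting, of soft covering with independent codewords, and of privacy amplification with a uniformly random hash function. The bounds of Cheng, Gao, Hirche, Huang and Liu, and their sharpening by Gour, pass through the layer cake divergence generated by $x\log(1+x)$. We show that $\log(1+x)$ can be replaced by the strictly smaller function $\EE\log(x(1+N))$, where $N$ is Poisson with mean $1/x$, and by nothing smaller. This gives the best constant in the R\'enyi bound for every order in $(1,2]$. It is strictly below Gour's constant at every order, and at order two it lies between $0.58$ and $0.6$ instead of being $1$. The result holds on separable Hilbert spaces, and it improves the corresponding bounds for state redistribution, catalytic decoupling and channel simulation. The proof combines a Poisson interpolation with a new rearrangement inequality for traces.
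\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Many achievability proofs in quantum information theory come down to showing that a sum of independent positive operators is close to its mean. In the one-shot setting, one wants an error estimate that does not depend on the dimension and has the best possible constant. For the relative entropy error, Cheng, Gao, Hirche, Huang and Liu \cite{CGHHL25} reduced a family of such \emph{covering problems} to a trace inequality. Gour \cite{Gour26} then found its optimal form:
\begin{equation}\label{eq:gour}
\Tr\big[A(\log(A+B)-\log B)\big]\le G_s\,Q_{1+s}(A\Vert B),\qquad
G_s:=\sup_{x>0}\frac{\log(1+x)}{x^s},\quad s\in(0,1].
\end{equation}
Here $Q_{1+s}$ is the layer cake R\'enyi quantity recalled below, and the constant in \cite{CGHHL25} was $((1-s)/s)^{1-s}\geq G_s$. These inequalities have since been extended to infinite dimensions \cite{Yam26,LQZ26a} and applied to decoupling \cite{BCY26}. Although \eqref{eq:gour} cannot be improved, this leaves open whether the covering bounds derived from it can be.

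In this paper, we improve those bounds and show that the improvement is optimal. Let $N_\lambda$ be a Poisson variable with mean $\lambda$, and define
\begin{equation}\label{eq:h}
h(x):=\EE\log\big(x(1+N_{1/x})\big),\qquad f(x):=x\,h(x),\qquad K_s:=\sup_{x>0}\frac{h(x)}{x^s}.
\end{equation}
For the convex-split state $\omega$ built from $\rho_{\A\B}$ and $M$ registers in the state $\tau_\A$, our main result reads
\begin{equation}\label{eq:intro}
D\big(\omega\,\Vert\,\tau_\A^{\otimes M}\otimes\rho_\B\big)
\le M\,D_f\big(\tfrac1M\rho_{\A\B}\,\Vert\,\tau_\A\otimes\rho_\B\big)
\le K_s\,M^{-s}\,Q_{1+s}(\rho_{\A\B}\Vert\tau_\A\otimes\rho_\B),\quad s\in(0,1].
\end{equation}

The divergences in \eqref{eq:intro} are defined as follows. Let $\mathcal F$ be the class of functions on $[0,\infty)$ of the form $u(x)=\int_0^\infty u''(\gamma)(x-\gamma)_+\dd\gamma<\infty$ with $u''\ge0$. For $u\in\mathcal F$ and positive trace-class operators $A,B$, put
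\begin{equation}\label{eq:Du}
D_u(A\Vert B):=\int_0^\infty u''(\gamma)\,\Tr(A-\gamma B)_+\dd\gamma .
\end{equation}
For states, this is the divergence of Hirche and Tomamichel \cite{HT24} plus the constant $u(1)$; see also \cite{Fre23,LHC25}. The choice $u(x)=x\log(1+x)$ gives the left-hand side of \eqref{eq:gour}. The choice $u(x)=x^{1+s}$ defines $Q_{1+s}$, which is at most the sandwiched quantity \cite{MDS13,WWY14}
\begin{equation}\label{eq:sand}
Q_{1+s}(A\Vert B)\le\widetilde Q_{1+s}(A\Vert B):=\Tr\Big[\big(B^{-\frac{s}{2(1+s)}}AB^{-\frac{s}{2(1+s)}}\big)^{1+s}\Big],
\end{equation}
as shown in \cite{BHT25,LHC25}. For a state $\rho$ we write $D_{1+s}(\rho\Vert\sigma):=\frac1s\log Q_{1+s}(\rho\Vert\sigma)$.

Our theorem is general enough to cover each of the tasks treated in \cite{CGHHL25}:
\begin{itemize}
\item soft covering (Section~\ref{sec:covering}),
\item privacy amplification (Section~\ref{sec:PA}),
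\item convex splitting and state redistribution (Section~\ref{sec:splitting}),
\item catalytic decoupling (Section~\ref{sec:decoupling}),
\item channel simulation (Section~\ref{sec:simulation}).
\end{itemize}
It goes beyond \cite{CGHHL25,Gour26} in three respects.
\begin{enumerate}
\item Since $h(x)<\log(1+x)$, the middle term of \eqref{eq:intro} is strictly smaller, in every instance, than the logarithmic trace at which those arguments arrive before using \eqref{eq:gour}. No estimate of that trace can therefore reach our bound. For small $x$, which corresponds to large $M$, the ratio $h(x)/\log(1+x)$ tends to $1/2$.
\item We have $K_s<G_s$ for every $s\in(0,1]$. In particular $0.58<K_1<0.6$, whereas $G_1=1$.
\item For the first three problems (soft covering, privacy amplification and convex splitting), the function $f$ and the constant $K_s$ are optimal for the error itself. The extremal instances are classical, so noncommutativity costs nothing.
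\end{enumerate}

The scope of the improvement is as follows. We use full independence where \cite{CGHHL25} needs only pairwise independence. This is a real restriction in privacy amplification, where it lengthens the seed. It does not affect the existence of good codebooks, and it is automatic in convex splitting and in the protocols built on it. The error exponents are unchanged, and $K_s/G_s\to1$ as $s\to0$. Optimality refers to bounds whose generating function, or constant, does not depend on $M$ or on the states. For nearly uncorrelated inputs, centered second-moment estimates such as those in \cite{Chi26} can be smaller than \eqref{eq:intro}. For recent results under the trace distance and sandwiched R\'enyi criteria, see \cite{CGLQ26,LQZ26b}.

The proof replaces the sum by a Poisson sum and constructs a potential that decreases along the Poisson process. Its monotonicity reduces to a trace inequality for \emph{pairs} of summands (Theorem~\ref{theo:pair}), which we prove with Hein\"avaara's tracial joint spectral measure \cite{Hei25}. Several of the ideas have precedents. Poisson laws are known to be extremal in scalar Rosenthal inequalities \cite{IS01,Pin15}, and Yagli and Cuff \cite{YC19} used Poissonization in classical soft covering. Tropp \cite{Tro25} compared sums of positive random matrices with Gaussian models by means of Poissonization and Stahl's theorem. Schmitt \cite{Sch26} applied Hein\"avaara's measure to representations of the relative entropy. The layer cake calculus that we use comes from \cite{CL25,LHC25}. To our knowledge, Theorems~\ref{theo:main} and~\ref{theo:pair} are new.

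Section~\ref{sec:main} proves the main theorem and its optimality, and Section~\ref{sec:app} gives the applications. Auxiliary computations are collected in Appendix~\ref{sec:lemmas}.

\section{Main Result: A Poisson Bound for Independent Sums}\label{sec:main}

Logarithms are natural. We write $D(A\Vert B)=\Tr[A(\log A-\log B)]$ also for unnormalized operators, and $\{A>B\}$ for the projection onto the positive part of $A-B$. Lemma~\ref{lemm:poisson} shows that $f\in\mathcal F$.

\begin{theo}\label{theo:main}
Let $\B,\A_1,\dots,\A_M$ be systems with separable Hilbert spaces. For each $m$, let $\tau_m$ be a state on $\A_m$ and let $X_m\ge0$ be a trace-class operator on $\A_m\B$. Put
\[
\sigma:=\sum_{m=1}^M\Tr_{\A_m}X_m,\qquad \omega:=\sum_{m=1}^M X_m\otimes\bigotimes_{k\ne m}\tau_k .
\]
Then, for all $s\in(0,1]$,
\begin{align}
D(\omega\,\Vert\,\tau_1\otimes\dots\otimes\tau_M\otimes\sigma)
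&\le\sum_{m=1}^M D_f(X_m\Vert\tau_m\otimes\sigma)\label{eq:main1}\\
&\le K_s\sum_{m=1}^M Q_{1+s}(X_m\Vert\tau_m\otimes\sigma)
\le K_s\sum_{m=1}^M \widetilde Q_{1+s}(X_m\Vert\tau_m\otimes\sigma).\label{eq:main2}
\end{align}
\end{theo}

The proof uses the following notation. For matrices $A\ge0$ and $Y>0$, and scalar functions $g,\chi$, let
\begin{equation}\label{eq:IJ}
I_g(A|Y):=\int_0^\infty\frac{g'(\gamma)}{\gamma}\Tr(A-\gamma Y)_+\dd\gamma,\qquad
J_\chi(A|Y):=\int_0^\infty\chi(\gamma)\{A>\gamma Y\}\dd\gamma .
\end{equation}
Their basic properties are in Lemma~\ref{lemm:resolvent}. For $z,y>0$, define
\begin{align}
\varphi_z(y)&:=y\e^{-z/y}=\int_z^\infty\e^{-\zeta/y}\dd\zeta,\label{eq:phi}\\
\ell_z(y)&:=\e^{-z/y}\Big(1-\frac{\e^{-z}}{1+y}\Big)=\frac1y\int_z^\infty(1-\e^{-\zeta})\e^{-\zeta/y}\dd\zeta .\label{eq:ell}
\end{align}
Both extend smoothly to $y=0$ with value $0$, and $\varphi_z'(y)=\e^{-z/y}(1+z/y)\in[0,1]$. We abbreviate
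\[
T_z:=I_{\varphi_z},\qquad L_z:=J_{\ell_z(y)/y},\qquad \kappa(z):=\frac{1-\e^{-z}}z,\qquad w:=-\kappa'.
\]
The function $\kappa$ decreases from $\kappa(0)=1$ to $0$, so $w$ is a probability density on $(0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Until Step~6, all systems are finite-dimensional. If the support of some $X_m$ is not contained in that of $\tau_m\otimes\sigma$, then $\Tr(X_m-\gamma\tau_m\otimes\sigma)_+$ is bounded away from zero. The right-hand side of \eqref{eq:main1} is then infinite, because $f$ is convex and $f(x)\ge x\log x$. Otherwise we restrict to the supports and assume $\tau_m>0$ and $\sigma>0$. Fix $C$ with $X_m\le C\,\tau_m\otimes\sigma$ for all $m$, and fix $c>0$.

\medskip\noindent\emph{Step 1: Configurations.}
Given $n=(n_1,\dots,n_M)\in\mathbb N_0^M$, take $\B$ together with $n_m$ copies of $\A_m$ for each $m$. Let $\Sigma$ be the tensor product of $\sigma$ with the state $\tau_m$ on every copy of every $\A_m$. To each copy of $\A_m$ we attach the operator that is $X_m$ on this copy and $\B$, tensored with the states $\tau_k$ on all other copies. Let $Y_n$ be $c\Sigma$ plus the sum of all attached operators. With $|n|=\sum_m n_m$,
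\begin{equation}\label{eq:sandwich}
c\Sigma\le Y_n\le(c+C|n|)\Sigma,\qquad Y_{(1,\dots,1)}=\omega+c\Sigma .
\end{equation}

We may add a spare copy of $\A_m$ by tensoring every operator with $\tau_m$. This does not change $\Tr(A-\gamma Y)_+$, and it tensors $\{A>\gamma Y\}$ and $\log Y-\log\Sigma$ with the identity. We add two spare copies of each $\A_m$, and from now on denote their attached operators by $X_m$ and $X_m'$. Up to relabeling and spare copies, $Y_{n+e_k}$ equals both $Y_n+X_k$ and $Y_n+X_k'$. The definition of $\sigma$ gives
\begin{equation}\label{eq:average}
\sum_k\Tr[X_k'Z]=\Tr[\Sigma Z]\quad\text{whenever $Z$ acts as the identity on the primed spare copies.}
\end{equation}
The same holds with the primed and unprimed copies exchanged.

\medskip\noindent\emph{Step 2: The potential.}
Let $F(Y):=\Tr[Y(\log Y-\log\Sigma)]-\Tr Y$. Its derivative in a direction $H$ is $\Tr[H(\log Y-\log\Sigma)]$. For $\theta\in[0,1]$ and $z\ge0$, write $Y^z:=Y_n+\theta\kappa(z)\Sigma$, and define
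\begin{equation}\label{eq:V}
V(\theta,n):=F(Y^0)+\theta\sum_m\int_0^\infty w(z)\,T_z(X_m|Y^z)\dd z .
\end{equation}
By Lemma~\ref{lemm:resolvent}(b),
\begin{equation}\label{eq:dV}
\partial_\theta V=\Tr[\Sigma(\log Y^0-\log\Sigma)]
+\sum_m\int_0^\infty w(z)\Big(T_z(X_m|Y^z)-\theta\kappa(z)\Tr\big[\Sigma J_{\varphi_z'}(X_m|Y^z)\big]\Big)\dd z .
\end{equation}

We also need the functions
\begin{equation}\label{eq:gz}
g_z(y):=\int_z^\infty w(\zeta)\varphi_\zeta(y)\dd\zeta=\kappa(z)\varphi_z(y)-\int_z^\infty\kappa(\zeta)\e^{-\zeta/y}\dd\zeta ,
\end{equation}
where the second form follows by integration by parts. Frullani's integral and \eqref{eq:ell} give
\begin{equation}\label{eq:gzprime}
g_0(y)=y-\log(1+y),\qquad g_z'(y)=\kappa(z)\varphi_z'(y)-\frac{\ell_z(y)}y,\qquad 0\le g_z'(y)\le g_0'(y)=\frac y{1+y}.
\end{equation}

Since $X_m\le(C/c)Y^z$, the integrals \eqref{eq:IJ} for the pair $(X_m,Y^z)$ run only over $\gamma\le C/c$. Hence $\Vert J_{\varphi_z'}(X_m|Y^z)\Vert\le C/c$. As $\int w(z)\varphi_z'(\gamma)\dd z=g_0'(\gamma)$, we also have $\int w(z)T_z(X_m|Y^z)\dd z\le\log(1+C/c)\Tr X_m$. These bounds justify the differentiation in \eqref{eq:dV}. Together with \eqref{eq:sandwich} and the operator monotonicity of the logarithm, they show that $V$ and $\partial_\theta V$ are $O((1+|n|)^2)$, uniformly in $\theta$.

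\medskip\noindent\emph{Step 3: A differential inequality.}
We claim that
\begin{equation}\label{eq:super}
\mathcal GV(\theta,n):=\sum_k\big(V(\theta,n+e_k)-V(\theta,n)\big)\le\partial_\theta V(\theta,n).
\end{equation}
For the first term of $V$, Lemma~\ref{lemm:resolvent}(d) and \eqref{eq:average} give
\begin{equation}\label{eq:first}
\sum_k\big(F(Y^0+X_k)-F(Y^0)\big)=\Tr[\Sigma(\log Y^0-\log\Sigma)]+\sum_m I_{g_0}(X_m|Y^0).
\end{equation}
For the second term, apply the trace inequality \eqref{eq:pair2} of Theorem~\ref{theo:pair} below with $A=X_m$, $A'=X_k'$ and $Y=Y^z$, and sum over $m$ and $k$. Exchanging the primed and unprimed copies fixes $Y^z$, so the two halves of each side of \eqref{eq:pair2} have the same sum. Therefore
\begin{equation}\label{eq:second}
\sum_{m,k}\big(T_z(X_m|Y^z)-T_z(X_m|Y^z+X_k')\big)\ge\sum_{m,k}\Tr\big[X_k'L_z(X_m|Y^z)\big]=\sum_m\Tr\big[\Sigma L_z(X_m|Y^z)\big].
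\end{equation}
The equality is \eqref{eq:average}, which applies because $\{X_m>\gamma Y^z\}$ acts as the identity on the primed copies. Combining \eqref{eq:dV}, \eqref{eq:first}, \eqref{eq:second} and the formula for $g_z'$, we obtain
\begin{equation}\label{eq:gap}
\partial_\theta V-\mathcal GV\ge\sum_m\bigg\{\int_0^\infty w(z)\Big(T_z(X_m|Y^z)-\theta\Tr\big[\Sigma J_{g_z'}(X_m|Y^z)\big]\Big)\dd z-I_{g_0}(X_m|Y^0)\bigg\}.
\end{equation}
Now $\partial_zg_z=-w(z)\varphi_z$ and $\partial_zY^z=-\theta w(z)\Sigma$. By Lemma~\ref{lemm:resolvent}(b), the integrand in \eqref{eq:gap} is thus equal to
\[
-\frac{\mathrm d}{\mathrm dz}\,I_{g_z}(X_m|Y^z).
\]
The function $z\mapsto I_{g_z}(X_m|Y^z)$ is locally Lipschitz on $(0,\infty)$. By \eqref{eq:gzprime} and dominated convergence, it tends to $I_{g_0}(X_m|Y^0)$ as $z\to0$ and to $0$ as $z\to\infty$. Every brace in \eqref{eq:gap} therefore vanishes, which proves \eqref{eq:super}.

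\medskip\noindent\emph{Step 4: Poissonization.}
Let $\mathbf N(\theta)$ be a vector of $M$ independent Poisson variables with mean $\theta$. The growth bounds of Step~2 allow termwise differentiation, and \eqref{eq:super} gives
\[
\frac{\mathrm d}{\mathrm d\theta}\,\EE\,V\big(1-\theta,\mathbf N(\theta)\big)=\EE\,(\mathcal GV-\partial_\theta V)\big(1-\theta,\mathbf N(\theta)\big)\le0 .
\]
Hence $\EE F(Y_{\mathbf N(1)})=\EE V(0,\mathbf N(1))\le V(1,0)$. Moreover, $n\mapsto F(Y_n)$ is convex in each coordinate. Indeed, by operator monotonicity of the logarithm,
\[
F(Y_{n+2e_m})-2F(Y_{n+e_m})+F(Y_n)=\int_0^1\Tr\Big[X_m\big(\log(Y_n+vX_m+X_m')-\log(Y_n+vX_m)\big)\Big]\dd v\ge0 .
\]
Jensen's inequality, applied one coordinate at a time, gives $F(\omega+c\Sigma)\le\EE F(Y_{\mathbf N(1)})$. Since $Y_0=c\Sigma$ and $\Tr\omega=\Tr\Sigma$, we conclude that
\begin{equation}\label{eq:almost}
D\big(\omega+c\Sigma\,\Vert\,(1+c)\Sigma\big)=F(\omega+c\Sigma)-F((1+c)\Sigma)\le\sum_m\int_0^\infty w(z)\,T_z\big(X_m\big|(c+\kappa(z))\Sigma\big)\dd z .
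\end{equation}

\medskip\noindent\emph{Step 5: Evaluation.}
For $b>0$ we have $\varphi_z'(\gamma/b)=\varphi_{bz}'(\gamma)$, so a change of variables gives $T_z(A|bY)=T_{bz}(A|Y)$. By Lemma~\ref{lemm:poisson}, \eqref{eq:almost} is therefore the inequality
\begin{equation}\label{eq:withc}
D\big(\omega+c\Sigma\,\Vert\,(1+c)\Sigma\big)\le\sum_m D_{f_c}(X_m\Vert\tau_m\otimes\sigma),\qquad
f_c(x):=x\,\EE\Big[(xN_{1/x}+c)\log\frac{xN_{1/x}+c}{1+c}\Big].
\end{equation}
The same lemma gives $f_c\le f$, so $D_{f_c}\le D_f$ by Lemma~\ref{lemm:compare}. Letting $c\to0$ proves \eqref{eq:main1}.

\medskip\noindent\emph{Step 6: Infinite dimensions and R\'enyi bounds.}
On each system, choose an orthonormal basis $(e_i)$, and let $P_r$ project onto its first $r$ vectors. Apply the channel
\[
Z\mapsto P_rZP_r+\Tr[(\I-P_r)Z]\,|e_1\rangle\langle e_1|
\]
to every system. The images of $\tau_m$ and $X_m$ are finite-dimensional data for the theorem, and the associated operators are the images of $\sigma$ and $\omega$. All images converge to the originals in trace norm as $r\to\infty$. A channel does not increase $\Tr(A-\gamma B)_+$, so it does not increase $D_f$. The relative entropy is lower semicontinuous \cite{OP93}, and \eqref{eq:main1} follows in general.

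The first inequality in \eqref{eq:main2} follows from $f(x)\le K_sx^{1+s}$ and Lemma~\ref{lemm:compare}. The second is \eqref{eq:sand}. It passes to infinite dimensions along the same channels, by Fatou's lemma for $Q_{1+s}$ and data processing for $\widetilde Q_{1+s}$ (see \cite{Mos23}).
\end{proof}

We now prove the inequality used in Step~3.

\begin{theo}[Rearrangement trace inequality]\label{theo:pair}
Let $A,A'\ge0$ be matrices, let $z>0$, and put
\[
\Delta_z(A,A'):=\Tr\varphi_z(A)-\Tr\varphi_z\big((\I+A')^{-1/2}A(\I+A')^{-1/2}\big).
\]
Then
\begin{equation}\label{eq:pair1}
\Delta_z(A,A')+\Delta_z(A',A)\ge\Tr[A'\ell_z(A)]+\Tr[A\,\ell_z(A')],
\end{equation}
with equality if $A=A'$. Consequently, for every $Y>0$,
\begin{equation}\label{eq:pair2}
\begin{split}
\big(T_z(A|Y)-T_z(A|Y+A')\big)&+\big(T_z(A'|Y)-T_z(A'|Y+A)\big)\\
&\ge\Tr[A'L_z(A|Y)]+\Tr[A\,L_z(A'|Y)].
\end{split}
\end{equation}
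\end{theo}

\begin{proof}
Let $\mu$ be the measure that Theorem~\ref{theo:hei} below associates with $(A,A')$. We evaluate each trace by Lemma~\ref{lemm:tjsm}. Since
\[
\partial_y^2\big(y\e^{-\zeta/y}\big)=\zeta^2y^{-3}\e^{-\zeta/y},
\]
the integral forms \eqref{eq:phi} and \eqref{eq:ell}, with the substitution $\zeta=va$, give for $\eta\in\{0,1\}$
\begin{align*}
\frac1{(1+\eta a')^2}\,(\mathcal L\varphi_z)\Big(\frac a{1+\eta a'}\Big)&=a\int_0^\infty 1_{\{va>z\}}\,v^2\e^{-v(1+\eta a')}\dd v,\\
\big(a^2\ell_z(a)\big)''&=\int_0^\infty1_{\{va>z\}}\,v^2\e^{-v}(1-\e^{-va})\dd v .
\end{align*}
Here $\mathcal L$ is the differential operator of Lemma~\ref{lemm:tjsm}. It follows that
\[
\Delta_z(A,A')-\Tr[A'\ell_z(A)]=\iint v^2\e^{-v}\,1_{\{va>z\}}\Big(a(1-\e^{-va'})-a'(1-\e^{-va})\Big)\dd v\dd\mu(a,a').
\]
The large bracket equals $vaa'(\kappa(va')-\kappa(va))$. The same measure, with $a$ and $a'$ exchanged, serves for the pair $(A',A)$. Hence the left-hand side of \eqref{eq:pair1} minus the right-hand side is
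\[
\iint v^3\e^{-v}\,aa'\,\big(1_{\{va>z\}}-1_{\{va'>z\}}\big)\big(\kappa(va')-\kappa(va)\big)\dd v\dd\mu(a,a').
\]
Because $\kappa$ is decreasing, the last two factors never have opposite signs. As $\mu$ is positive and is carried by $\{a,a'\ge0\}$, this proves \eqref{eq:pair1}. Equality for $A=A'$ follows from $y\ell_z(y)=\varphi_z(y)-\varphi_z(y/(1+y))$.

For \eqref{eq:pair2}, put $R_t=(Y+t\I)^{-1}$, $A_t=R_t^{1/2}AR_t^{1/2}$ and $A_t'=R_t^{1/2}A'R_t^{1/2}$. We have
\[
(Y+A'+t\I)^{-1}=R_t^{1/2}(\I+A_t')^{-1}R_t^{1/2},
\]
so $A(Y+A'+t\I)^{-1}$ and $A_t(\I+A_t')^{-1}$ have the same spectrum. Lemma~\ref{lemm:resolvent}(a) and (c) then give
\[
\int_0^\infty\Delta_z(A_t,A_t')\dd t=T_z(A|Y)-T_z(A|Y+A'),\qquad
\int_0^\infty\Tr[A_t'\ell_z(A_t)]\dd t=\Tr[A'L_z(A|Y)].
\]
Apply \eqref{eq:pair1} to $(A_t,A_t')$ and integrate over $t$.
\end{proof}

\begin{theo}[Tracial joint spectral measure {\cite[Theorem 1.3]{Hei25}}]\label{theo:hei}
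For Hermitian matrices $A,A'$ there is a positive measure $\mu$ on $\mathbb R^2$ with the following property. Let $\phi:\mathbb R\to\mathbb R$ be measurable, with $\phi(0)=0$ and $\int_{-r}^r|\phi(v)/v|\dd v<\infty$ for all $r>0$. Put $(\mathcal H\phi)(x):=\int_0^1\frac{1-v}v\,\phi(xv)\dd v$. Then, for all real $x,y$,
\[
\Tr(\mathcal H\phi)(xA+yA')=\int\phi(xa+ya')\dd\mu(a,a').
\]
\end{theo}

The next proposition shows that Theorem~\ref{theo:main} cannot be improved, and compares it with \eqref{eq:gour}.

\begin{prop}[Optimality]\label{prop:opt}
\leavevmode
\begin{enumerate}
\item If \eqref{eq:main1} holds for all instances with some $u\in\mathcal F$ in place of $f$, then $u\ge f$. The constant $K_s$ in \eqref{eq:main2} cannot be lowered, for either $Q_{1+s}$ or $\widetilde Q_{1+s}$.
\item For all matrices $A\ge0$ and $B>0$ with $A\ne0$, we have $D_f(A\Vert B)<\Tr[A(\log(A+B)-\log B)]$.
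\item $K_s<G_s$ for every $s\in(0,1]$, and $0.58<K_1<0.6$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let all systems have dimension $d$, and take
\begin{equation}\label{eq:example}
\tau_m=\frac{\I}{d},\qquad X_m=\frac1{Md}\sum_{i=1}^d|i\rangle\langle i|\otimes|i\rangle\langle i|,\qquad x:=\frac dM .
\end{equation}
Then $\sigma=\I/d$ and $\Tr(X_m-\gamma\tau_m\otimes\sigma)_+=(x-\gamma)_+/d$, so
\[
\sum_mD_u(X_m\Vert\tau_m\otimes\sigma)=\frac{u(x)}x .
\]
For $u(x)=x^{1+s}$ this equals $x^s$, and $\widetilde Q_{1+s}$ gives the same value because the operators commute.

The state $\omega$ is the law of independent uniform letters $i_1,\dots,i_M$, together with a copy on $\B$ of one of them, chosen at random. Its likelihood ratio with respect to the uniform law is $x$ times the number of letters equal to the one on $\B$. Thus the left-hand side of \eqref{eq:main1} is $\EE\log(x(1+W))$, where $W$ is binomial with parameters $(M-1,1/d)$. Let $d,M\to\infty$ with $d/M\to x_0\in(0,\infty)$. Then $W$ converges in law to $N_{1/x_0}$, and the error tends to $h(x_0)$ because $\EE W$ stays bounded. Hence $u(x_0)\ge x_0h(x_0)$, and any valid constant is at least $h(x_0)/x_0^s$.

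(2) Strict Jensen's inequality in \eqref{eq:h} gives $h(x)<\log(1+x)$. Now use Lemma~\ref{lemm:compare} and Lemma~\ref{lemm:resolvent}(d).

(3) For $s<1$, the positive continuous function $h(x)/x^s$ tends to $0$ at both ends of $(0,\infty)$. It therefore attains its supremum at some $x$, and $K_s<\log(1+x)/x^s\le G_s$. For $s=1$ we have $G_1=1$, and Lemma~\ref{lemm:K1} applies.
\end{proof}

\begin{remark}
The gain is in the constant and fades at orders near one. Indeed, $h(x)\ge\log x$ and $\log(1+x)\le\min\{1,x\}+\max\{0,\log x\}$ give $\frac1{\e s}\le K_s<G_s\le\frac1{\e s}+1$.
\end{remark}

\begin{remark}[R\'enyi error criteria]
In finite dimensions, \eqref{eq:withc} also gives the optimal bound when the error is measured by $Q_{1+r}$ with $0<r<1$. Let $\Sigma=\tau_1\otimes\dots\otimes\tau_M\otimes\sigma$. Lemma~\ref{lemm:resolvent}(d), applied to $(\omega,c\Sigma)$ and to $(\Sigma,c\Sigma)$, yields
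\[
D\big(\omega+c\Sigma\,\Vert\,(1+c)\Sigma\big)=\int_0^\infty\frac{\Tr(\omega-\gamma\Sigma)_+-(1-\gamma)_+\Tr\sigma}{\gamma+c}\dd\gamma .
\]
The same identity for the scalar variable $xN_{1/x}$ represents $f_c(x)/x$. Integrate \eqref{eq:withc} against $r(1+r)\frac{\sin\pi r}{\pi}c^{r-1}\dd c$, and use $\int_0^\infty\frac{c^{r-1}}{\gamma+c}\dd c=\frac{\pi\gamma^{r-1}}{\sin\pi r}$. The result is
\[
Q_{1+r}(\omega\Vert\Sigma)-\Tr\sigma\le\sum_mD_u(X_m\Vert\tau_m\otimes\sigma),\qquad u(x)=x\big(\EE(xN_{1/x})^{1+r}-1\big).
\]
The example \eqref{eq:example} again shows that $u$ cannot be lowered.
\end{remark}

\section{Applications}\label{sec:app}

We now specialize Theorem~\ref{theo:main} to the tasks studied in \cite{CGHHL25}. Throughout, $s\in(0,1]$ is arbitrary, and $H_{1+s}(p):=-\frac1s\log\sum_mp(m)^{1+s}$ is the R\'enyi entropy. We use the scaling
\[
Q_{1+s}(aA\Vert bB)=a^{1+s}b^{-s}Q_{1+s}(A\Vert B),\qquad a,b>0,
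\]
which follows from \eqref{eq:Du}. By \eqref{eq:sand}, every bound below remains valid with the sandwiched divergence in place of $D_{1+s}$.

Some errors are measured in the purified distance $P(\rho,\sigma):=(1-\Vert\sqrt\rho\sqrt\sigma\Vert_1^2)^{1/2}$. The R\'enyi divergence of order $1/2$ is at most the relative entropy \cite{MDS13}, so
\begin{equation}\label{eq:PD}
P(\rho,\sigma)^2\le1-\e^{-D(\rho\Vert\sigma)}\le D(\rho\Vert\sigma).
\end{equation}
For the three protocols that use $P$, we take the systems to be finite-dimensional, and we do not claim that the constants are optimal.

\subsection{Soft Covering}\label{sec:covering}

\begin{defn}
Let $\rho_{\X\B}=\sum_xp_\X(x)|x\rangle\langle x|\otimes\rho_\B^x$ be a classical-quantum state on a finite alphabet, and let $p$ be a distribution on $\{1,\dots,M\}$. Codewords $x(1),\dots,x(M)$ are drawn independently from $p_\X$. The codebook $\mathcal C$ induces the state $\rho_\B^{\mathcal C}:=\sum_mp(m)\rho_\B^{x(m)}$, which should approximate $\rho_\B$.
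\end{defn}

\begin{prop}\label{prop:covering}
The expected error satisfies
\[
\EE\,D(\rho_\B^{\mathcal C}\Vert\rho_\B)\le\sum_mD_f\big(p(m)\rho_{\X\B}\Vert\rho_\X\otimes\rho_\B\big)\le K_s\,\e^{-s[H_{1+s}(p)-D_{1+s}(\rho_{\X\B}\Vert\rho_\X\otimes\rho_\B)]}.
\]
Both $f$ and $K_s$ are optimal.
\end{prop}

A bound of this form, with a dimension-dependent factor, is due to Hayashi \cite{Hay15a}. That factor was removed in \cite{CGHHL25}, and \cite{Gour26} lowered the remaining constant to $G_s$.

\begin{proof}
Apply Theorem~\ref{theo:main} with $\A_m\cong\X$, $\tau_m=\rho_\X$ and $X_m=p(m)\rho_{\X\B}$. Then $\sigma=\rho_\B$, and $\omega$ is the joint state of the codebook and the output. Its relative entropy with respect to $\rho_\X^{\otimes M}\otimes\rho_\B$ is the expected error. The example \eqref{eq:example} is the noiseless channel with uniform $p_\X$ and uniform $p$, so Proposition~\ref{prop:opt}(1) gives optimality.
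\end{proof}

\subsection{Privacy Amplification}\label{sec:PA}

\begin{defn}
Let $\rho_{\X\E}=\sum_xp_\X(x)|x\rangle\langle x|\otimes\rho_\E^x$ be a classical-quantum state on a finite alphabet. A function $\mathsf h:\X\to\Z$ is chosen uniformly at random. It produces
\[
\rho_{\Z\E}^{\mathsf h}:=\sum_xp_\X(x)|\mathsf h(x)\rangle\langle\mathsf h(x)|\otimes\rho_\E^x,
\]
which should approximate $\frac{\I_\Z}{|\Z|}\otimes\rho_\E$.
\end{defn}

\begin{prop}\label{prop:PA}
The expected error satisfies
\[
\EE\,D\Big(\rho_{\Z\E}^{\mathsf h}\,\Big\Vert\,\frac{\I_\Z}{|\Z|}\otimes\rho_\E\Big)\le D_f\Big(\rho_{\X\E}\,\Big\Vert\,\frac{\I_\X}{|\Z|}\otimes\rho_\E\Big)\le K_s\,\e^{s[\log|\Z|+D_{1+s}(\rho_{\X\E}\Vert\I_\X\otimes\rho_\E)]}.
\]
Both $f$ and $K_s$ are optimal.
\end{prop}

For random functions, this improves the bounds of \cite{Hay15b,CGHHL25,Gour26}. Those bounds hold for every $2$-universal family, which we do not claim here.

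\begin{proof}
The error is $\sum_{j\in\Z}\EE\,D(S_j\Vert\rho_\E/|\Z|)$, where $S_j=\sum_{x:\mathsf h(x)=j}p_\X(x)\rho_\E^x$. Fix $j$. The events $\{\mathsf h(x)=j\}$ are independent, and we record them in classical bits $\A_x$. Apply Theorem~\ref{theo:main} with
\[
\tau_x=\Big(1-\frac1{|\Z|}\Big)|0\rangle\langle0|+\frac1{|\Z|}|1\rangle\langle1|,\qquad X_x=\frac1{|\Z|}|1\rangle\langle1|\otimes p_\X(x)\rho_\E^x .
\]
Here $\sigma=\rho_\E/|\Z|$, and the theorem gives
\[
\EE\,D\Big(S_j\,\Big\Vert\,\frac{\rho_\E}{|\Z|}\Big)\le\frac1{|\Z|}\sum_xD_f\Big(p_\X(x)\rho_\E^x\,\Big\Vert\,\frac{\rho_\E}{|\Z|}\Big).
\]
Summing over $j$ proves the first inequality, and Lemma~\ref{lemm:compare} gives the second. If $\X$ is uniform on $M$ points, $\E$ is trivial and $|\Z|=d$, then the error and the bounds take the same values as in the example \eqref{eq:example}. This proves optimality.
\end{proof}

\subsection{Convex Splitting}\label{sec:splitting}

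\begin{defn}[\cite{ADJ17}]
Given states $\rho_{\A\B}$ and $\tau_\A$, and a distribution $p$ on $\{1,\dots,M\}$, the convex-split state is
\[
\omega_{\A_1\dots\A_M\B}:=\sum_mp(m)\,\rho_{\A_m\B}\otimes\bigotimes_{k\ne m}\tau_{\A_k}.
\]
\end{defn}

\begin{prop}\label{prop:split}
The convex-split state satisfies
\[
D(\omega\Vert\tau_\A^{\otimes M}\otimes\rho_\B)\le\sum_mD_f\big(p(m)\rho_{\A\B}\Vert\tau_\A\otimes\rho_\B\big)\le K_s\,\e^{-s[H_{1+s}(p)-D_{1+s}(\rho_{\A\B}\Vert\tau_\A\otimes\rho_\B)]}.
\]
Both $f$ and $K_s$ are optimal.
\end{prop}

This improves \cite{LY25,CGHHL25,Gour26} with no additional hypothesis.

\begin{proof}
Take $X_m=p(m)\rho_{\A\B}$ and $\tau_m=\tau_\A$ in Theorem~\ref{theo:main}. The example \eqref{eq:example} has this form, with $p$ uniform.
\end{proof}

\subsubsection{Quantum State Redistribution}\label{sec:QSR}

\begin{defn}
Let $\rho_{\R\A\C\B}$ be a pure state, where Alice holds $\A\C$ and Bob holds $\B$. An $(M,\varepsilon)$ redistribution protocol transfers $\C$ to Bob, using shared entanglement and one classical message with $M$ values. Its final state is within purified distance $\varepsilon$ of $\rho_{\R\A\C\B}$.
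\end{defn}

\begin{prop}\label{prop:QSR}
For every state $\tau_\C$ there is an $(M,\varepsilon)$ redistribution protocol with
\[
\varepsilon^2\le K_s\,\e^{-s[\log M-D_{1+s}(\rho_{\C\R\B}\Vert\tau_\C\otimes\rho_{\R\B})]}.
\]
\end{prop}

\begin{proof}
We use the protocol of \cite{ADJ17}. The parties share $M$ purifications of $\tau_\C$, of which Bob holds the halves $\C_1,\dots,\C_M$. The systems outside Alice's laboratory are then in the state $\tau_\C^{\otimes M}\otimes\rho_{\R\B}$.

The uniform convex-split state of $\rho_{\C\R\B}$ has a purification of the following form: an index register of Alice is in uniform superposition, and the branch $m$ contains $\rho_{\R\A\C_m\B}$. By Uhlmann's theorem, \eqref{eq:PD} and Proposition~\ref{prop:split}, an isometry on Alice's side approximates this purification within the stated error. Alice measures the index and sends it, and Bob keeps the corresponding register.
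\end{proof}

\subsection{Quantum Information Decoupling}\label{sec:decoupling}

\begin{defn}
In an $(M,\varepsilon)$ catalytic decoupling protocol for $\rho_{\A\E}$, Alice appends an independent catalyst to $\A$, applies a unitary, and discards a system of dimension at most $M$. The remaining state is within purified distance $\varepsilon$ of a product of some state on her systems with $\rho_\E$.
\end{defn}

\begin{prop}\label{prop:dec}
For every state $\tau_\A$ there is an $(M,\varepsilon)$ catalytic decoupling protocol with
\[
\varepsilon^2\le K_s\,\e^{-s[2\log M-D_{1+s}(\rho_{\A\E}\Vert\tau_\A\otimes\rho_\E)]}.
\]
\end{prop}

\begin{proof}
The construction is that of \cite{MBD17,LY24}. The catalyst consists of $M^2-1$ copies of $\tau_\A$ and a maximally mixed state on two $M$-dimensional systems $\C_1\C_2$. The latter is the uniform mixture of an orthonormal basis of $M^2$ maximally entangled states. Controlled on the $m$-th basis vector, Alice swaps $\A$ into the $m$-th position, and then she discards $\C_2$. What remains is the uniform convex-split state with $M^2$ terms, tensored with the maximally mixed state on $\C_1$. Now apply Proposition~\ref{prop:split} and \eqref{eq:PD}.
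\end{proof}

\subsection{Quantum Channel Simulation}\label{sec:simulation}

\begin{defn}
For a channel $\mathcal N_{\A\to\B}$, let
\[
\varepsilon_M(\mathcal N):=\inf_{\widehat{\mathcal N}}\,\sup_{\psi_{\R\A}}P\big(\widehat{\mathcal N}(\psi_{\R\A}),\mathcal N(\psi_{\R\A})\big).
\]
The supremum is over pure states. The infimum is over channels that can be implemented with shared entanglement and one classical message with $M$ values.
\end{defn}

\begin{prop}\label{prop:sim}
With $\rho_{\R\B}=\mathcal N(\psi_{\R\A})$,
\[
\varepsilon_M(\mathcal N)^2\le K_s\,\e^{-s[\log M-\sup_{\psi}\inf_{\tau_\B}D_{1+s}(\rho_{\R\B}\Vert\rho_\R\otimes\tau_\B)]}.
\]
\end{prop}

This replaces the constants obtained from \cite{LY25,CGHHL25,Gour26} by $K_s$.

\begin{proof}
Cao, Jain and Tomamichel \cite{CJT24} showed that the infimum and the supremum in the definition of $\varepsilon_M(\mathcal N)$ can be exchanged. It therefore suffices to treat a fixed $\psi$. Alice applies a Stinespring isometry of $\mathcal N$ and transfers the output system by Proposition~\ref{prop:QSR}, with no side information at Bob. Discarding the environment does not increase the purified distance. Finally, optimize over $\tau_\B$.
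\end{proof}

\appendix

\section{Auxiliary Lemmas}\label{sec:lemmas}

The first lemma is the Stieltjes representation of \cite{LHC25}, used as in \cite{Gour26} to lift scalar inequalities.

\begin{lemm}[Comparison]\label{lemm:compare}
Let $u_1,u_2\in\mathcal F$ with $u_1\le u_2$. Then $D_{u_1}(A\Vert B)\le D_{u_2}(A\Vert B)$ for all positive trace-class $A,B$. The inequality is strict if $u_1<u_2$ on $(0,\infty)$ and $A\neq0$, $B>0$ are matrices.
\end{lemm}

\begin{proof}
The function $\gamma\mapsto\Tr(A-\gamma B)_+$ is continuous, convex, nonincreasing and nonnegative on $[0,\infty)$. It therefore equals $q_\infty+\int(x-\gamma)_+\,q(\mathrm dx)$ for some $q_\infty\ge0$ and some positive measure $q$ on $(0,\infty)$. By Tonelli's theorem,
\[
D_u(A\Vert B)=\int u\dd q+q_\infty\lim_{x\to\infty}\frac{u(x)}x,
\]
which is monotone in $u$. In the matrix case, $q_\infty=0$, the measure $q$ is nonzero, and both divergences are finite.
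\end{proof}

The next lemma collects known identities. Part (c) is the operator change of variables of Cheng and Liu \cite{CL25}, and the first formula in (d) is a form of Frenkel's formula \cite{Fre23}. See also \cite{LHC25,CGHHL25}. We include short proofs.

\begin{lemm}[Resolvent forms]\label{lemm:resolvent}
Let $A\ge0$ and $Y>0$ be matrices, and put $R_t=(Y+t\I)^{-1}$ and $A_t=R_t^{1/2}AR_t^{1/2}$. Let $g\in C^1[0,\infty)$ satisfy $g(0)=0$ and $g'(y)=O(y^\delta)$ as $y\to0$, for some $\delta>0$.
\begin{enumerate}
\item[(a)] $I_g(A|Y)=\int_0^\infty\Tr g(A_t)\dd t$.
\item[(b)] For Hermitian $H$, $\frac{\mathrm d}{\mathrm dv}I_g(A|Y+vH)\big|_{v=0}=-\Tr[HJ_{g'}(A|Y)]$.
\item[(c)] $J_{g'}(A|Y)=\int_0^\infty R_t^{1/2}A_t\,g'(A_t)R_t^{1/2}\dd t$.
\item[(d)] For $g_0(y)=y-\log(1+y)$ and $u(x)=x\log(1+x)$,
\[
I_{g_0}(A|Y)=D(Y+A\Vert Y)-\Tr A,\qquad D_u(A\Vert Y)=\Tr[A(\log(A+Y)-\log Y)].
\]
\end{enumerate}
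\end{lemm}

\begin{proof}
(a) Let $n_+$ count positive eigenvalues. Then $\Tr g(A_t)=\int_0^\infty g'(\gamma)\,n_+(A_t-\gamma\I)\dd\gamma$. By Sylvester's law of inertia, $n_+(A_t-\gamma\I)=n_+(A-\gamma Y-\gamma t\I)$. The integral of this count over $t>0$ is $\Tr(A-\gamma Y)_+/\gamma$. Fubini's theorem applies because $g'(\gamma)/\gamma$ is integrable near $0$.

(b) The map $v\mapsto\Tr(A-\gamma(Y+vH))_+$ is Lipschitz with constant $\gamma\Vert H\Vert_1$, and for small $v$ it vanishes for all large $\gamma$. Its derivative at $0$ is $-\gamma\Tr[H\{A>\gamma Y\}]$ whenever $A-\gamma Y$ is invertible. This excludes only finitely many $\gamma$, so dominated convergence applies.

(c) We have $\Tr g(A_t)=\Tr g(A^{1/2}R_tA^{1/2})$. Its derivative with respect to $Y$ in the direction $H$ is $-\Tr[HR_t^{1/2}A_tg'(A_t)R_t^{1/2}]$, which is $O((1+t)^{-2})$ locally uniformly in $Y$. Differentiate (a) and compare with (b).

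(d) The function $t\mapsto D(Y+A+t\I\Vert Y+t\I)$ has derivative $-\Tr g_0(A_t)$ and tends to $\Tr A$ at infinity. With (a), this gives the first formula. For the second, take $g(y)=y^2/(1+y)$. Then $g'(y)/y=u''(y)$ and $\Tr g(A_t)=\Tr[A(R_t-(Y+A+t\I)^{-1})]$. Integrate over $t$.
\end{proof}

\begin{lemm}[Two trace formulas]\label{lemm:tjsm}
Let $A,A'\ge0$ be matrices, and let $\mu$ be as in Theorem~\ref{theo:hei}. Then $\mu$ is carried by $[0,\Vert A\Vert]\times[0,\Vert A'\Vert]$, and $a+a'$ is $\mu$-integrable. For $g\in C^2[0,\infty)$ with $g(0)=0$, put $(\mathcal Lg)(y):=y\,(yg(y))''$. Then, for $\eta\in\{0,1\}$,
\begin{align}
\Tr g\big((\I+\eta A')^{-1/2}A(\I+\eta A')^{-1/2}\big)&=\int\frac1{(1+\eta a')^2}\,(\mathcal Lg)\Big(\frac a{1+\eta a'}\Big)\dd\mu(a,a'),\label{eq:tj1}\\
\Tr[A'g(A)]&=\int a'\,\big(a^2g(a)\big)''\dd\mu(a,a').\label{eq:tj2}
\end{align}
\end{lemm}

\begin{proof}
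Let $\phi(v)=|v|$ outside $[0,\Vert A\Vert]$ and $\phi(v)=0$ inside. Then $(\mathcal H\phi)(A)=0$, so $0\le a\le\Vert A\Vert$ holds $\mu$-almost everywhere. The choice $\phi(v)=v$ gives $\int a\dd\mu=\frac12\Tr A$. The same arguments apply to $A'$. All our integrands vanish at the origin, so we may discard any mass there.

By Taylor's formula, $(\mathcal H\mathcal Lg)(x)=x^{-1}\int_0^x(x-v)(vg(v))''\dd v=g(x)$ for $x>0$. For $g(x)=\log(1+x)$ we have $(\mathcal Lg)(x)=1-(1+x)^{-2}$, which we extend by zero to $x<0$. Theorem~\ref{theo:hei} then gives
\[
\log\det(\I+xA+\eta A')=\int\big(1-(1+xa+\eta a')^{-2}\big)\dd\mu,\qquad x\ge0 .
\]
Expand both sides for small $x$. Termwise integration is allowed because $a$ is bounded and integrable. Comparing the coefficients of $x^n$ for $n\ge1$ gives
\[
\Tr\big[(A(\I+\eta A')^{-1})^n\big]=n(n+1)\int\frac1{(1+\eta a')^2}\Big(\frac a{1+\eta a'}\Big)^n\dd\mu .
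\]
This is \eqref{eq:tj1} for $g(y)=y^n$.

Next, $\phi(v)=v^{n+1}$ gives $\Tr(A+yA')^{n+1}=(n+1)(n+2)\int(a+ya')^{n+1}\dd\mu$. The coefficient of $y$ in this identity is \eqref{eq:tj2} for $g(y)=y^n$.

Finally, approximate $g$ in $C^2[0,\Vert A\Vert]$ by polynomials without constant term. In both formulas, the error in the integrand is at most a constant times $a+a'$ times the $C^2$ error. Both formulas therefore pass to the limit.
\end{proof}

Below, $\Ei(x)=\int_x^\infty\e^{-v}v^{-1}\dd v$ is the exponential integral.

\begin{lemm}[The Poisson function]\label{lemm:poisson}
For $c\ge0$, let $f_c$ be as in \eqref{eq:withc}, with $f_c(0)=0$, and put $p_c(z):=z(c+\kappa(z))$. Then
\begin{equation}\label{eq:fc}
f_c(x)=x\int_0^\infty w(z)\,\Ei\big(p_c(z)/x\big)\dd z .
\end{equation}
Moreover, $f_c\in\mathcal F$ with $f_c''(\gamma)=\gamma^{-1}\int_0^\infty w(z)\,\varphi'_{p_c(z)}(\gamma)\dd z$. We have $f_c\le f_0=f$, $h>0$, and $h(x)/x\to1/2$ as $x\to0$.
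\end{lemm}

\begin{proof}
For $y\ge0$ and $b>0$,
\[
y\log\frac yb-y+b=\int_0^\infty\big(\e^{-vy}-\e^{-vb}+(y-b)v\e^{-vb}\big)\frac{\mathrm dv}{v^2}.
\]
Indeed, both sides vanish to first order at $y=b$ and have second derivative $1/y$. The integrand is nonnegative. Take $y=xN_{1/x}+c$ and $b=1+c$, take expectations, and substitute $v=\zeta/x$. Since $\EE\,\e^{-\zeta y/x}=\e^{-\zeta(c+\kappa(\zeta))/x}$, we get
\[
\frac{f_c(x)}x=x\int_0^\infty\big(\e^{-\zeta(c+\kappa(\zeta))/x}-\e^{-\zeta(c+1)/x}\big)\frac{\mathrm d\zeta}{\zeta^2}
=\int_0^\infty\frac{\mathrm d\zeta}\zeta\int_0^\zeta w(z)\,\e^{-\zeta(c+\kappa(z))/x}\dd z .
\]
Exchanging the integrals gives \eqref{eq:fc}.

For $p>0$, the function $x\mapsto x\Ei(p/x)$ vanishes to first order at $0$ and has second derivative $\varphi_p'(x)/x$. By Tonelli's theorem, $f_c\in\mathcal F$ with the stated $f_c''$. As $\Ei$ is positive and decreasing, $0<f_c\le f_0$ on $(0,\infty)$. The identity $\EE[N_\lambda\,g(N_\lambda)]=\lambda\,\EE\,g(N_\lambda+1)$ gives $f_0=f$.

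Finally, with $\lambda=1/x$, we have $h(x)/x=\int_0^\infty w(z)\,\lambda\Ei(\lambda(1-\e^{-z}))\dd z$. As $\lambda\to\infty$, the part $z>1$ tends to zero. On $z\le1$, substitute $v=\lambda z$ and use $1-\e^{-z}\ge z/2$ for domination. The limit is $w(0)\int_0^\infty\Ei(v)\dd v=1/2$.
\end{proof}

\begin{lemm}[The constant at order two]\label{lemm:K1}
We have $0.58<K_1<0.6$.
\end{lemm}

\begin{proof}
By definition, $K_1=\sup_{\lambda>0}k(\lambda)$, where $k(\lambda):=\lambda(\EE\log(1+N_\lambda)-\log\lambda)$.

For the lower bound, take $\lambda=4/3$. The terms $\lambda^n\log(n+1)/n!$ for $n=1,\dots,8$ exceed, respectively,
\[
0.92419,\quad0.97654,\quad0.54767,\quad0.21194,\quad0.06292,\quad0.01518,\quad0.00309,\quad0.00054 .
\]
Their sum exceeds $2.742$. With $\e^{-4/3}>0.26359$ and $\log(4/3)<0.28769$, this gives $k(4/3)>0.58$.

For the upper bound, let $\Psi$ be the digamma function. The standard estimate $\log y-\Psi(y)\le\frac1{2y}+\frac1{12y^2}$ \cite[\S5.11(ii)]{DLMF} gives
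\[
\log(n+1)\le\Psi(n+1)+\frac{13}{24(n+1)}+\frac1{24}\,1_{\{n=0\}},\qquad n\in\mathbb N_0 .
\]
We have $\EE\frac1{1+N_\lambda}=\frac{1-\e^{-\lambda}}\lambda$. We also have $\EE\Psi(1+N_\lambda)=\log\lambda+\Ei(\lambda)$, since both sides have this same derivative $\frac{1-\e^{-\lambda}}\lambda$ and tend to $\Psi(1)$ as $\lambda\to0$. Hence
\[
k(\lambda)\le b(\lambda):=\lambda\Ei(\lambda)+\frac{13}{24}(1-\e^{-\lambda})+\frac{\lambda\e^{-\lambda}}{24},\qquad
\e^\lambda b'(\lambda)=\e^\lambda\Ei(\lambda)-\frac{10+\lambda}{24}.
\]
The function $\e^\lambda\Ei(\lambda)=\int_0^\infty\frac{\e^{-v}}{\lambda+v}\dd v$ decreases from $+\infty$. Jensen's inequality for the density $v\e^{-v}$ gives
\[
1-\lambda\e^\lambda\Ei(\lambda)=\int_0^\infty\frac{v\e^{-v}}{\lambda+v}\dd v\ge\frac1{\lambda+2}.
\]
At $\lambda=3/2$ this yields $\e^\lambda\Ei(\lambda)\le\frac{10}{21}<\frac{23}{48}$, so $b'(3/2)<0$. Thus $b$ attains its maximum at a unique critical point $\lambda_0<3/2$, where
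\[
b(\lambda_0)=\frac{13+\e^{-\lambda_0}(\lambda_0^2+11\lambda_0-13)}{24}.
\]
The right-hand side is increasing in $\lambda_0$ on $(0,3/2]$. Therefore $K_1\le(13+5.75\,\e^{-3/2})/24<0.596$.
\end{proof}

\end{document}
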